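\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FB}{\widehat{\mathcal{B}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\n}[1]{\|#1\|}

\begin{document}
\title[Low Mach number limit in the critical $L^p$ framework]{The optimal critical $L^p$ range in the low Mach number limit for large solutions of the 2D Navier--Stokes--Korteweg system}
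\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar compressible viscous flow with capillarity coefficient $\kappa\ge0$. For data of any size in the critical Besov spaces based on $L^p$, $2\le p<4$, we prove that the solution is global at small Mach number and converges to the incompressible Navier--Stokes flow. No $L^2$ or Fourier--Lebesgue condition is imposed on the low frequencies. The statement is false for every $p\ge4$. For $\kappa>0$ we also extend the Fourier--Besov theorem of Fujii and Li from $p<4$ to the optimal range $p\le4$, and to all $p\le\infty$ when the momentum is prescribed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a viscous barotropic fluid in $\R^2$ at Mach number $\ep\in(0,1]$. Its density and velocity obey
\begin{equation}\label{NSK}
\begin{cases}
\partial_t\rho_\ep+\div(\rho_\ep v_\ep)=0,\\
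\rho_\ep(\partial_tv_\ep+v_\ep\cdot\nabla v_\ep)+\ep^{-2}\nabla P(\rho_\ep)=\cL v_\ep+\kappa\rho_\ep\nabla\Delta\rho_\ep,\\
(\rho_\ep,v_\ep)|_{t=0}=(1+\ep a_0,v_0).
\end{cases}
\end{equation}
Here $\cL=\mu\Delta+(\mu+\lambda)\nabla\div$ with $\mu>0$, and $P$ is smooth on $(0,\infty)$. We use the standard normalization $2\mu+\lambda=P'(1)=1$. We allow $\kappa=0$, which gives the compressible Navier--Stokes equations. For $a_\ep=(\rho_\ep-1)/\ep$ the system reads
\begin{equation}\label{NSK2}
\begin{cases}
\partial_ta_\ep+\ep^{-1}\div v_\ep=-\div(a_\ep v_\ep),\\
\partial_tv_\ep-\cL v_\ep+\ep^{-1}\nabla a_\ep-\kappa\ep\nabla\Delta a_\ep
=-v_\ep\cdot\nabla v_\ep-\cJ(\ep a_\ep)\cL v_\ep-\ep^{-1}\cK(\ep a_\ep)\nabla a_\ep,
\end{cases}
\end{equation}
where $\cJ(b)=b/(1+b)$ and $\cK(b)=P'(1+b)/(1+b)-1$. Let $\PP$ be the Helmholtz projection and $\QQ=I-\PP$. The expected limit is the solution of
\begin{equation}\label{NS}
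\partial_tw-\mu\Delta w+\PP(w\cdot\nabla w)=0,\qquad \div w=0,\qquad w|_{t=0}=w_0,
\end{equation}
with $w_0=\PP v_0$. We abbreviate the Besov and Fourier--Besov spaces as
\[
\B_p^s:=\dot B^{\frac2p+s}_{p,1}(\R^2),\qquad \FB_p^s:=\widehat{\dot B}{}^{\frac2p+s}_{p,1}(\R^2).
\]
The scaling critical index is $s=0$ for the density and $s=-1$ for the velocity.

We first recall what is known for $\kappa=0$. The problem is locally well posed in $\B_p^0\times\B_p^{-1}$ for $p<4$ \cite{Dan14}, and ill posed for $p\ge4$ \cite{CMZ15,IO}. The small global solutions of \cite{CD,CMZ10,Has} have their high frequencies in $L^p$ and their low frequencies in $L^2$, because the acoustic group is not uniformly bounded on $L^p$ for $p\ne2$. The low Mach number limit in critical spaces goes back to Danchin \cite{Dan02}. Danchin and He \cite{DH} treated small data in the mixed $L^2$--$L^p$ setting, and Fujii \cite{Fuj} treated large data for $p=2$. Fang, Zhang and Zi \cite{FZZ} used acoustic dispersion to allow a large potential part.

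Two recent works relax the $L^2$ condition in the well-posedness theory. Guo, Song and Yang \cite{GSY} obtain small global solutions in three dimensions by comparing the low frequency semigroup with a product of heat and wave propagators. Chen and Guo \cite{CG} sharpen the bounds for this semigroup by means of local smoothing and Strichartz estimates, and apply them to well-posedness in critical spaces.

For $\kappa>0$, the critical theory starts with Danchin and Desjardins \cite{DD}. Kobayashi and Nakasato \cite{KN} solved the momentum formulation for small data in Fourier--Besov spaces, on which the acoustic group is bounded. The work closest to ours is that of Fujii and Li \cite{FL}. For $\kappa>0$, analytic $P$ and $2\le p<4$, they prove global existence at small Mach number, and convergence to \eqref{NS}, for all $a_0\in\FB_p^{-1}\cap\FB_p^0$ and $v_0\in\FB_p^{-1}$. They point out in \cite[Remark 1.2]{FL} that the method of \cite{Fuj} does not reach $p>2$ when $\kappa=0$.

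Our main theorem replaces $\FB_p^s$ by $\B_p^s$, which is strictly larger for $p>2$, and does not need capillarity. Let $E_p(T)$ be the set of pairs $(a,v)$ with
\[
a,\nabla a,v\in C([0,T];\B_p^{-1}),\qquad \kappa\nabla a,\ v\in L^1(0,T;\B_p^1),\qquad \inf(1+\ep a)>0.
\]
For a time interval $I$, put $Y_p(I)=\tL^\infty(I;\B_p^{-1})\cap L^1(I;\B_p^1)$, and define $\widehat Y_p(I)$ likewise with $\FB$. In the statements below, an omitted time interval is $(0,\infty)$.

\begin{thm}\label{thm1}
Let $\kappa\ge0$, $2\le p<4$, $a_0\in\B_p^{-1}\cap\B_p^0$ and $v_0\in\B_p^{-1}$. Let $p<q\le\infty$ and $\frac12-\frac1p<\frac1r\le1$, with $r\ge2$ if $\kappa=0$.
\begin{enumerate}
\item There is $\ep_0>0$, independent of $q$ and $r$, such that for $0<\ep\le\ep_0$ the system \eqref{NSK2} has a unique global solution that belongs to $E_p(T)$ for all $T<\infty$. As $\ep\downarrow0$,
\[
D_\ep:=\n{\ep a_\ep}_{\tL^\infty\B_p^0}+\n{(a_\ep,\kappa\ep\nabla a_\ep,\QQ v_\ep)}_{\tL^r\B_q^{-1+2/r}}+\n{\PP v_\ep-w}_{Y_p}\longrightarrow0 .
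\]
\item Suppose in addition that $q<4$ and
\begin{equation}\label{gamma}
0<\gamma<\min\Big\{\frac12\Big(\frac1p-\frac1q\Big),\ \frac1r+\frac1p-\frac12\Big\},
\end{equation}
and set
\[
\delta_\ep:=\sum_{j\in\mathbb Z}\min\{1,\ep2^j\}^\gamma\,2^{(\frac2p-1)j}\n{\Delta_j(a_0,\ep\nabla a_0,v_0)}_{L^p}.
\]
For each $M>0$ there is $C_M$, independent of $\ep$ and the data, with the following property. If $\n{\PP v_0}_{\B_p^{-1}}\le M$ and $\delta_\ep\le1/C_M$, then the solution is global and $D_\ep\le C_M\delta_\ep$.
\end{enumerate}
\end{thm}

The range $p<4$ is optimal, for two independent reasons.

\begin{thm}\label{thm2}
Let $\kappa\ge0$.
\begin{enumerate}
\item Let $4\le p<\infty$. There are arbitrarily small $a_0\in\B_4^{-1}\cap\B_4^0$ and $v_0\in\B_4^{-1}$ for which \eqref{NSK} has no solution in $E_p(T)$, for any $\ep$ and any $T>0$. If $p>4$, one can also require $a_0\in\FB_p^{-1}\cap\FB_p^0$ and $v_0\in\FB_p^{-1}$.
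\item Let $v_0=0$ and $a_0(x)=\eta J_0(|x|)$, where $\eta\ne0$ and $J_0$ is the Bessel function. These data lie in $\B_p^s$ for all $s$ and all $p>4$, and $w=0$. Let $T>0$, and let $(a_\ep,v_\ep)$, for a sequence $\ep\downarrow0$, be smooth solutions on $[0,T]\times\R^2$, each bounded together with its derivatives. Then
\[
\liminf_{\ep\downarrow0}\Big(\n{\ep a_\ep}_{L^\infty(0,T;L^\infty)}+\n{(a_\ep,\kappa\ep\nabla a_\ep,v_\ep)}_{L^2(0,T;L^\infty)}\Big)>0 .
\]
\end{enumerate}
\end{thm}

In part (1), a solution is a distributional solution of the equations in conservation form such that $\rho_\ep v_\ep\to(1+\ep a_0)v_0$ in $\mathscr S'$ as $t\downarrow0$. For $p=4$ this convergence is automatic in $E_4(T)$.

Both obstructions disappear if one prescribes the momentum $m_\ep=\rho_\ep v_\ep$ in a Fourier--Besov space.

\begin{thm}\label{thm3}
Let $\kappa>0$, let $P$ be real analytic, and let $2\le p\le\infty$. Let $a_0\in\FB_p^{-1}\cap\FB_p^0$, and let the initial momenta satisfy $m_{0,\ep}\to m_0$ in $\FB_p^{-1}$. For small $\ep$, the conservation form of \eqref{NSK} has a unique solution with positive density such that
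\[
a_\ep,\ \ep\nabla a_\ep,\ m_\ep\in C([0,\infty);\FB_p^{-1})\cap\widehat Y_p .
\]
Let $w$ solve \eqref{NS} with $w_0=\PP m_0$. If $p\le q\le\infty$, $q>2$ and $1\le r<\infty$, then
\[
\n{(a_\ep,\QQ m_\ep)}_{\tL^r\B_q^{-1+2/r}}+\n{(\ep\nabla a_\ep,\PP m_\ep-w)}_{\widehat Y_p}\longrightarrow0\qquad(\ep\downarrow0).
\]
\end{thm}

\begin{cor}\label{cor}
If $2\le p\le4$, Theorem \ref{thm3} also holds with a fixed initial velocity $v_0\in\FB_p^{-1}$ and with $v_\ep$ in place of $m_\ep$. For $p=4$, the norms $\tL^r$ and $\tL^\infty$ of the velocity are replaced by $L^r$ and $L^\infty$.
\end{cor}

\begin{rem}
(i) Corollary \ref{cor} contains the theorem of \cite{FL} and adds the endpoints $p=4$, $q=p>2$ and $r=1$. By Theorem \ref{thm2}(1), it fails for $4<p<\infty$.

(ii) Theorem \ref{thm1}(2) allows data that depend on $\ep$, and an acoustic part that is unbounded in $\B_p^{-1}$ as $\ep\downarrow0$. For fixed data that also lie in $\B_p^{\gamma-1}$, it gives $D_\ep=O(\ep^\gamma)$. Data with $1\le p<2$ are covered by the embedding $\B_p^s\subset\B_2^s$.

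(iii) We do not claim that the rate or the range of $r$ is optimal. We also leave open the momentum formulation in the Besov scale at $p=4$.

(iv) The comparison with heat and wave propagators is due to \cite{GSY}, and the use of local smoothing in this context to \cite{CG}. We claim no novelty for Lemmas \ref{wave} and \ref{semi}, or for the case of small data with $\kappa=0$. The perturbation around $w$ follows \cite{Fuj,FL}. What is new, to our knowledge, is the large data theory in the ranges above and its optimality.
\end{rem}

The idea behind Theorem \ref{thm1} is as follows. For $p<4$, an acoustic wave with $L^p$ data may be large at some times, but its time average in $L^q$, $q>p$, is small. A product of two $L^q$ functions returns to the $L^p$ scale if $q\le2p$. The estimates therefore close without any uniform bound in $L^\infty\B_p^{-1}$ for the acoustic part.

The letters $C$ and $c$ denote positive constants that may depend on $\mu,\kappa,P$ and the exponents, but not on $\ep$. Section \ref{s2} fixes notation and product laws, and Section \ref{s3} treats the linearized system. The three theorems are proved in Sections \ref{s4}--\ref{s6}. The appendices deal with \eqref{NS} and with local solvability.

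\section{Preliminaries}\label{s2}

\subsection{Function spaces}
Let $\Delta_jf=\phi_j*f$, $j\in\mathbb Z$, be a Littlewood--Paley decomposition with $\widehat{\phi_j}\ge0$ radial and supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Let $S_j=\sum_{i\le j}\Delta_i$. We set
\[
\n f_{\B_p^s}=\sum_j2^{(\frac2p+s)j}\n{\Delta_jf}_{L^p},\qquad
\n f_{\tL^r(I;\B_p^s)}=\sum_j2^{(\frac2p+s)j}\n{\Delta_jf}_{L^r(I;L^p)}.
\]
For $\FB_p^s$, replace $\n{\Delta_jf}_{L^p}$ by $\n{\widehat{\phi_j}\widehat f}_{L^{p'}}$. All our distributions satisfy $f=\sum_j\Delta_jf$ in $\mathscr S'$.

For $2\le p\le q$ we have $\B_2^s\subset\FB_p^s\subset\B_p^s\subset\B_q^s$ and $\B_q^0\subset L^\infty$. The $\tL^r$ norm dominates the $L^r$ norm, with equality for $r=1$. By H\"older's inequality, the norm of $\tL^\sigma\B_q^{-1+2/\sigma}$ is controlled by the corresponding norms for any $\sigma_0\le\sigma$ and $\sigma_1\ge\sigma$. The same holds without tildes.

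Given an integer $j_0\ge0$, write $f^\ell=S_{j_0}f$ and $f^h=f-f^\ell$. A superscript $\ell$ or $h$ on a norm restricts the sum to $j\le j_0$ or $j>j_0$. For $0<\gamma\le\frac12$ we put
\[
\omega_j=\min\{1,2^j\}^\gamma,\qquad \n f_\omega=\sum_j\omega_j2^{(\frac2p-1)j}\n{\Delta_jf}_{L^p}\le\n f_{\B_p^{-1}}.
\]

\subsection{Useful lemmas}
We use the following facts from \cite[Chapter 2]{BCD}. The space $\B_p^0$ is an algebra for $p<\infty$. Let $F$ be smooth on $(-1,\infty)$ with $F(0)=0$, and let $f$ take values in a fixed compact subinterval. Then
\begin{equation}\label{comp}
\n{F(f)}_{\B_q^s}\le C\n f_{\B_q^s}\qquad(-2/q<s\le0),
\end{equation}
and $f\mapsto F(f)$ is Lipschitz on a small ball of $\B_p^0$. The heat flow satisfies $\n{\Delta_je^{t\Delta}f}_{L^p}\le Ce^{-c4^jt}\n{\Delta_jf}_{L^p}$. It therefore maps data in $\B_p^{-1}$ and forces in $L^1\B_p^{-1}$ to $Y_p$.

\begin{lemm}\label{prod}
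Let $2\le p\le q<4$ and $\alpha=\frac2p-\frac2q\in[0,\frac12)$. Then
\begin{align}
\n{fg}_{\B_p^{-1}}&\le C\n f_{\B_q^{-\alpha}}\n g_{\B_q^{\alpha-1}},\label{P1}\\
\n{fg}_{\B_p^{-1}}&\le C\n f_{\B_q^0}\n g_{\B_p^{-1}},\label{P2}\\
\n{fg}_{\B_p^0}&\le C\n f_{\B_q^{-\alpha}}\n g_{\B_q^\alpha}+C\min\big\{\n f_{\B_q^\alpha}\n g_{\B_q^{-\alpha}},\ \n f_{\B_p^0}\n g_{\B_q^0}\big\},\label{P3}
\end{align}
and
\begin{equation}\label{P4}
\sum_j2^{\frac2pj}\n{[u\cdot\nabla,\Delta_j]b}_{L^p}\le C\n u_{\B_q^1}\n b_{\B_p^0}.
\end{equation}
\end{lemm}

\begin{proof}
Write $fg=T_fg+T_gf+R(f,g)$ with $T_fg=\sum_kS_{k-3}f\,\Delta_kg$. The usual bounds for $T$ and $R$ give three rules:
\begin{align*}
T&:\B_q^s\times\B_p^t\to\B_p^{s+t}&&(s\le0),\\
T&:\B_q^s\times\B_q^t\to\B_p^{s+t}&&(s\le-\alpha),\\
R&:\B_q^s\times\B_q^t\to\B_p^{s+t}&&(s+t\ge-1).
\end{align*}
For the second, let $1/q^*=1/p-1/q$. Then $q^*\ge q$ and $\B_q^s\subset\dot B^{s+\alpha}_{q^*,1}$, a space of nonpositive regularity. For the third, $R$ maps into $\B_{q/2}^{s+t}\subset\B_p^{s+t}$ because $4/q+s+t>0$. Since $\alpha-1\le-\alpha$, the rules imply \eqref{P1}--\eqref{P3}.

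The commutator equals
\[
\sum_{|k-j|\le4}[S_{k-3}u,\Delta_j]\cdot\nabla\Delta_kb+\sum_{k\ge j-3}\Delta_ku\cdot S_{k+2}\nabla\Delta_jb-\Delta_j\big(T_{\nabla b}u+R(u,\nabla b)\big).
\]
The two sums are bounded in $L^p$ by $C\n u_{\B_\infty^1}\sum_{|k-j|\le4}\n{\Delta_kb}_{L^p}$, using the mean value theorem for the first. The last term is covered by the second and third rules.
\end{proof}

\section{Linear estimates}\label{s3}

The change of unknowns
\begin{equation}\label{scale}
(b,u)(t,x)=\ep\,(a_\ep,v_\ep)(\ep^2t,\ep x)
\end{equation}
turns \eqref{NSK2} into the same system with $\ep=1$, which is the case considered in this section. Throughout the section, $2\le p<q<4$, $1\le r<\infty$, and $\gamma$ satisfies \eqref{gamma}.

\begin{lemm}\label{wave}
If $\widehat f$ is supported in $\{\frac12\le|\xi|\le2\}$, then for $T\ge1$ and $t\ge0$,
\[
\n{e^{\pm it|\nabla|}f}_{L^r(0,T;L^q)}\le CT^{\frac1r-\gamma}\n f_{L^p},\qquad
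\n{e^{\pm it|\nabla|}f}_{L^p}\le C(1+t)^{\frac12}\n f_{L^p}.
\]
\end{lemm}

\begin{proof}
Let $\mathcal W(t)$ be $e^{\pm it|\nabla|}$ composed with a smooth annular cutoff that equals $1$ on the spectrum of $f$. The local smoothing theorem of Guth, Wang and Zhang \cite[Theorem 1.2]{GWZ} states that solutions of the wave equation in $\R^{1+2}$ satisfy
\[
\n U_{L^4([1,2]\times\R^2)}\le C_\eta\big(\n{U(0)}_{W^{\eta,4}}+\n{\partial_tU(0)}_{W^{\eta-1,4}}\big)\qquad\text{for all }\eta>0.
\]
Rescaling and summing over dyadic time intervals gives
\begin{equation}\label{LS}
\n{\mathcal Wg}_{L^4(0,T;L^4)}\le C_\eta T^{\frac14+\eta}\n g_{L^4}.
\end{equation}
Let $\gamma_1$ be the minimum in \eqref{gamma} and $\theta=2-\frac4p\in[0,1)$. Define $q_1\in(2,\infty)$ and $r_1$ by
\[
\frac1q=\frac{1-\theta}{q_1}+\frac\theta4,\qquad \frac{1-\theta}{r_1}=\gamma_1.
\]
We have $\frac1p=\frac{1-\theta}2+\frac\theta4$, so $\frac1{r_1}\le\frac12(\frac12-\frac1{q_1})$. The Strichartz estimate \cite[Chapter 8]{BCD} then gives $\n{\mathcal Wg}_{L^{r_1}(\R;L^{q_1})}\le C\n g_{L^2}$. Interpolating with \eqref{LS}, we find
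\[
\n{\mathcal Wg}_{L^{\tilde r}(0,T;L^q)}\le CT^{\frac1{\tilde r}-\gamma_1+\theta\eta}\n g_{L^p},\qquad \frac1{\tilde r}=\frac\theta4+\gamma_1\le\frac1r .
\]
The first claim follows from H\"older's inequality in time, with $\eta=\gamma_1-\gamma$.

The kernel $K_t$ of $\mathcal W(t)$ obeys $\n{K_t}_{L^1}\le C\n{K_t}_{L^2}^{1/2}\n{|x|^2K_t}_{L^2}^{1/2}\le C(1+t)$. By interpolation with $L^2$, the norm of $\mathcal W(t)$ on $L^p$ is at most $C(1+t)^{1-2/p}$, and $1-2/p<1/2$.
\end{proof}

\begin{lemm}\label{semi}
Fix $j_0\ge0$. Let $z=(b,y)$, with $y=\QQ y$, solve
\[
\partial_tb+\div y=0,\qquad \partial_ty-\Delta y+\nabla b-\kappa\nabla\Delta b=0,\qquad z|_{t=0}=z_0.
\]
\begin{enumerate}
\item For $j\le j_0$ and $1\le\sigma\le r$,
\[
2^{(\frac2q-1+\frac2\sigma)j}\n{\Delta_jz}_{L^\sigma(0,\infty;L^q)}+2^{\frac2pj}\n{\Delta_jz}_{L^\infty(0,\infty;L^p)}\le C\omega_j2^{(\frac2p-1)j}\n{\Delta_jz_0}_{L^p}.
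\]
\item If $\kappa>0$ and $j>j_0$, then $\n{\Delta_j(\nabla b,y)(t)}_{L^p}\le Ce^{-c4^jt}\n{\Delta_j(\nabla b_0,y_0)}_{L^p}$.
\item If $\kappa>0$, then $|(\widehat b,\xi\widehat b,\widehat y)(t,\xi)|\le Ce^{-c|\xi|^2t}|(\widehat b,\xi\widehat b,\widehat y)(0,\xi)|$ for all $\xi\neq0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $d=|\nabla|^{-1}\div y$ and $k=|\xi|$. The blocks of $d$ and $y$ have comparable norms in every Lebesgue space. The vector $(\widehat b,\widehat d)$ evolves by $e^{tA(k)}$, where
\[
A(k)=\begin{pmatrix}0&-k\\k(1+\kappa k^2)&-k^2\end{pmatrix}
\quad\text{has eigenvalues}\quad -\frac{k^2}2\pm ik\sqrt{1+(\kappa-\tfrac14)k^2}.
\]

\emph{Small $k$.} The matrix $A(k)/k$ is smooth at $k=0$, with simple eigenvalues $\pm i$, so its spectral projections are smooth there. Hence
\[
e^{tA(k)}=\sum_\pm e^{\pm itk}m_\pm(t,k),\qquad |(k\partial_k)^nm_\pm|\le C_ne^{-k^2t/4}.
\]
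After localization to $k\sim2^j$, the kernel of $m_\pm(t,|\nabla|)$ has $L^1$ norm at most $Ce^{-c4^jt}$. Thus, for $j$ sufficiently negative and $s\in\{p,q\}$,
\[
\n{\Delta_j(b,d)(t)}_{L^s}\le Ce^{-c4^jt}\sum_\pm\n{e^{\pm it|\nabla|}\Delta_j(b_0,d_0)}_{L^s}.
\]
Rescale space and time by $2^j$, and apply Lemma \ref{wave} with exponent $\sigma$ and $T=2^{n-j}$, $n\ge0$. This gives
\[
\n{\Delta_jz}_{L^\sigma L^q}\le C2^{(\frac2p-\frac2q-\frac1\sigma)j}\sum_{n\ge0}e^{-c2^n}2^{(n-j)(\frac1\sigma-\gamma)}\n{\Delta_jz_0}_{L^p},
\]
which is the first bound in (1). The fixed time estimate gives the factor $e^{-c4^jt}(1+2^jt)^{1/2}\le C2^{-j/2}$. This proves the second bound, since $\gamma\le\frac12$.

\emph{Intermediate $k$.} On a compact subset of $(0,\infty)$, the eigenvalues have real parts at most $-c$. Hence $e^{tA(k)}$ and its $k$-derivatives decay exponentially in $t$. Together with Bernstein's inequality, this gives (1) for the finitely many remaining $j$.

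\emph{Large $k$, $\kappa>0$.} The vector $(k\widehat b,\widehat d)$ evolves with the matrix $k^2B(\kappa+k^{-2})$, where
\begin{equation}\label{Bmat}
B(s)=\begin{pmatrix}0&-1\\s&-1\end{pmatrix}.
\end{equation}
For $s$ in a compact subset of $(0,\infty)$ we have $|\partial_s^ne^{\tau B(s)}|\le C_ne^{-c\tau}$. This gives (2). The pointwise bounds in the three regimes give (3).
\end{proof}

We now add forces and convection. Given a vector field $u$, consider
\begin{equation}\label{lin}
\begin{cases}
\partial_tb+\div y=f:=-\div(bu),\\
\partial_ty-\cL y+\nabla b-\kappa\nabla\Delta b=g+\QQ F,\\
(b,y)|_{t=0}=(b_0,y_0),\qquad \PP y_0=0.
\end{cases}
\end{equation}
With all time norms taken over an interval $I$, define
\begin{align*}
X(I)={}&\n{(b,y)}^\ell_{L^1\B_q^1\,\cap\,\tL^r\B_q^{-1+2/r}\,\cap\,\tL^\infty\B_p^0}+\n b^h_{\tL^\infty\B_p^0\,\cap\,L^1\B_p^0}\\
&+\n{(\kappa\nabla b,y)}^h_{Y_p}+\n{\PP y}_{Y_p}.
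\end{align*}
Write $X(T)=X([0,T])$ and
\[
\mathcal N(t)=\n{(f,g)}_{\B_p^{-1}}+\n{b\div u}_{\B_p^0}+\kappa\n{u\cdot\nabla b}_{\B_p^0}+\n u_{\B_q^1}\n b_{\B_p^0}.
\]

\begin{prop}\label{linprop}
There are $j_0\ge0$ and $C_1$, independent of $T$, such that every solution of \eqref{lin} with $X(T)<\infty$ satisfies
\[
X(T)\le C_1\Big(\n{(b_0,\nabla b_0,y_0)}_\omega+\int_0^T\big(\n F_\omega+\mathcal N\big)\,dt\Big).
\]
\end{prop}

\begin{proof}
Let $\mathcal R$ be the expression in the large parentheses. The field $\PP y$ solves a heat equation with zero data and force $\PP g$. Hence $\n{\PP y}_{Y_p}\le C\mathcal R$, and this controls all contributions of $\PP y$ to $X$.

For any fixed $j_0$, the low frequencies of $(b,\QQ y)$ are bounded by $C\mathcal R$, by Lemma \ref{semi}(1), Duhamel's formula and Minkowski's inequality. If $\kappa>0$, take $j_0=0$. The high frequencies are then bounded in the same way by Lemma \ref{semi}(2), since $\n{\nabla f}_{\B_p^{-1}}\le C\mathcal N$.

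Let $\kappa=0$. We use the effective velocity $e=\QQ y+\nabla(-\Delta)^{-1}b$ of Haspot \cite{Has}. It satisfies
\begin{gather*}
\partial_te-\Delta e=\QQ(g+F)+\nabla(-\Delta)^{-1}(f-b)+e,\\
\partial_tb+u\cdot\nabla b+b=-\div e-b\div u.
\end{gather*}
The heat estimate yields, with $C$ independent of $j_0$,
\[
\n e^h_{Y_p}\le C\mathcal R+C4^{-j_0}\big(\n e^h_{L^1\B_p^1}+\n b^h_{L^1\B_p^0}\big).
\]
Put $b_j=\Delta_jb$. The $L^p$ estimate for the transport equation gives
\begin{multline}\label{transport}
\n{b_j(t)}_{L^p}+\int_0^t\n{b_j}_{L^p}\le\n{b_j(0)}_{L^p}+\int_0^t\Big(\n{\Delta_j(\div e+b\div u)}_{L^p}\\
+\n{\div u}_{L^\infty}\n{b_j}_{L^p}+\n{[u\cdot\nabla,\Delta_j]b}_{L^p}\Big).
\end{multline}
By \eqref{P4}, it follows that $\n b^h_{\tL^\infty\B_p^0\cap L^1\B_p^0}\le C\mathcal R+C\n e^h_{L^1\B_p^1}$. For $j_0$ large, both $e$ and $b$ are therefore bounded by $C\mathcal R$ in these norms. The bound for $\QQ y=e-\nabla(-\Delta)^{-1}b$ follows.
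\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s4}

We need two auxiliary propositions, which are proved in the appendices.

\begin{prop}\label{NSprop}
Let $\div w_0=0$.
\begin{enumerate}
\item If $2\le p<4$ and $\n{w_0}_{\B_p^{-1}}\le M$, then \eqref{NS} has a unique solution in $C([0,\infty);\B_p^{-1})\cap Y_p$, and
\[
\n w_{Y_p}\le C(M),\qquad \int_0^\infty\n{w\cdot\nabla w}_\omega\,dt\le C(M)\n{w_0}_\omega .
\]
\item If $2\le p\le\infty$ and $w_0\in\FB_p^{-1}$, then \eqref{NS} has a unique solution in $C([0,\infty);\FB_p^{-1})\cap\widehat Y_p$.
\end{enumerate}
\end{prop}

\begin{prop}\label{LWP}
Let $\ep=1$ and $2\le p<4$. There is $c_0>0$ such that, if $b_0,u_0\in\B_p^{-1}$ and $\n{b_0}_{\B_p^0}\le c_0$, then \eqref{NSK2} has a solution $(b,u)\in E_p(T)$ for some $T>0$. Two such solutions agree near $t=0$. Every solution in $E_p(T)$ satisfies $b,\nabla b,u\in\tL^\infty(0,T;\B_p^{-1})$.
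\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
For fixed data, $\delta_\ep\to0$ by dominated convergence, and the norm in $D_\ep$ becomes weaker as $q$ increases. So (1) follows from (2) and uniqueness.

To prove (2), make the change of unknowns \eqref{scale}, and rescale $w$ in the same way. The quantities $\n{\PP v_0}_{\B_p^{-1}}$ and $D_\ep$ are invariant up to constants, and $\delta_\ep$ becomes comparable to $\delta:=\n{(b_0,\nabla b_0,u_0)}_\omega$. Let
\[
\alpha=\frac2p-\frac2q,\qquad r_\pm=\frac2{1\pm\alpha}.
\]
The exponents $r_+<2<r_-$ are conjugate. Since $\frac1{r_-}+\frac1p-\frac12=\frac1q>\gamma$, condition \eqref{gamma} also holds for $\max\{r,r_-\}$. We define $X$ with this exponent in place of $r$. By interpolation,
\begin{equation}\label{DX}
D_\ep\le CX([0,\infty)).
\end{equation}
When $\kappa=0$, the restriction $r\ge2$ is used here, to bound the high frequencies of $b$ in $\B_q^{-1+2/r}$ by their norm in $\B_p^0$.

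Put $y=u-w$. Then $(b,y)$ solves \eqref{lin} with $y_0=\QQ u_0$, $F=-w\cdot\nabla w$ and
\[
g=-y\cdot\nabla y-y\cdot\nabla w-w\cdot\nabla y-\cJ(b)\cL u-\cK(b)\nabla b .
\]
Propositions \ref{linprop} and \ref{NSprop} give
\begin{equation}\label{basic}
X(T)\le C(M)\delta+C_1\int_0^T\mathcal N\,dt .
\end{equation}

\emph{Step 1: nonlinear estimate.} Set $W(I)=\n w_{L^1(I;\B_p^1)}+\n w_{L^{r_-}(I;\B_p^{-\alpha})}$. We claim that if $|b|\le\frac12$ on $I\times\R^2$, then
\begin{equation}\label{nonlin}
\int_I\mathcal N\,dt\le C_2\big(X(I)+W(I)\big)X(I).
\end{equation}
For $1\le\sigma\le r_-$, the norms of $y$, $b^\ell$ and $\kappa\nabla b$ in $L^\sigma\B_q^{-1+2/\sigma}$ are at most $CX(I)$, and that of $w$ is at most $CW(I)$. This includes the spaces
\[
L^{r_-}\B_q^{-\alpha},\qquad L^2\B_q^0,\qquad L^{r_+}\B_q^\alpha,\qquad L^1\B_q^1.
\]
Moreover, $X(I)$ controls $b^h$ in $L^\sigma\B_p^0$ for all $\sigma\in[1,\infty]$. By \eqref{comp}, it therefore controls $b$, $\cJ(b)$ and $\cK(b)$ in $L^{r_-}\B_q^{-\alpha}\cap L^\infty\B_p^0$. We now go through the terms of $\mathcal N$, writing $f=-u\cdot\nabla b-b\div y$.
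\begin{itemize}
\item The terms $y\cdot\nabla y$, $y\cdot\nabla w$, $w\cdot\nabla y$, $u\cdot\nabla b^\ell$, $b\div y$, $\cK(b)\nabla b^\ell$ and $\cJ(b)\cL y^\ell$ are bounded in $L^1\B_p^{-1}$ by \eqref{P1}. The first factor is in $L^{r_-}\B_q^{-\alpha}$ and the second in $L^{r_+}\B_q^{\alpha-1}$.
\item For $u\cdot\nabla b^h$, use \eqref{P2} with $u\in L^2\B_q^0$ and $\nabla b^h\in L^2\B_p^{-1}$.
\item For $\cK(b)\nabla b^h$ and $\cJ(b)\cL(w+y^h)$, use \eqref{P2} with the first factor in $L^\infty\B_q^0$ and the second in $L^1\B_p^{-1}$.
\item We have $b\div u=b\div y^h+b\div y^\ell$. The first part is bounded in $L^1\B_p^0$ by the algebra property. By \eqref{P3}, the norm of the second is at most
\[
C\n b_{L^{r_-}\B_q^{-\alpha}}\n{y^\ell}_{L^{r_+}\B_q^{\alpha}}+C\n b_{L^\infty\B_p^0}\n{y^\ell}_{L^1\B_q^1}.
\]
\item For $\kappa u\cdot\nabla b$ in $L^1\B_p^0$, use \eqref{P3} with both factors in $L^{r_-}\B_q^{-\alpha}\cap L^{r_+}\B_q^\alpha$.
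\item The last term of $\mathcal N$ contributes at most $\n u_{L^1\B_q^1}\n b_{L^\infty\B_p^0}$.
\end{itemize}
Each product has at least one factor controlled by $X(I)$, so \eqref{nonlin} holds.

\emph{Step 2: a priori bound.} Fix $c_1\le1/(4C_1C_2)$ so small that $X(T)\le c_1$ implies $|b|\le\frac12$ and $\n b_{L^\infty\B_p^0}\le c_0$ on $[0,T]$. By Proposition \ref{NSprop}, there is a partition $0=t_0<\dots<t_{n_0}=\infty$, with $n_0$ bounded in terms of $M$, such that
\[
W([t_{n-1},t_n))\le\frac1{4C_1C_2}\qquad(1\le n\le n_0).
\]
Assume $X(T)\le c_1$, and put $X_n=X(\min\{t_n,T\})$. Apply \eqref{basic} on $[0,\min\{t_n,T\}]$, and \eqref{nonlin} on each subinterval. This gives
\[
X_n\le C(M)\delta+\frac12\sum_{i=1}^nX_i .
\]
By induction, $X_n\le2^nC(M)\delta$. Hence
\begin{equation}\label{apriori}
X(T)\le2^{n_0}C(M)\delta .
\end{equation}
Note that the linear estimate is always applied from time $0$. This matters because no uniform bound in $\B_p^{-1}$ is available at the times $t_n$.

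\emph{Step 3: continuation.} For a solution in $E_p(T)$, the function $X$ is finite and continuous on $[0,T]$, by Proposition \ref{LWP} and dominated convergence. Also $X(0)\le C\delta$. Take $\delta$ so small that $X(0)$ and the right side of \eqref{apriori} are at most $c_1/2$. Let $T^*>0$ be the supremum of those $T$ for which there is a solution in $E_p(T)$ with $X(T)\le c_1$. These solutions extend one another, by local uniqueness, and $X(T)\le c_1/2$ for $T<T^*$.

Suppose $T^*<\infty$. The bound on $X$ includes $(b,y)^\ell$ in $\tL^\infty\B_p^0$. Therefore $\kappa\nabla b,y\in L^1(0,T^*;\B_p^1)$, and by \eqref{lin} and \eqref{nonlin}, $\partial_t(b,y)\in L^1(0,T^*;\B_p^{-1})$. So $(b,u)(t)$ converges in $\B_p^{-1}$ as $t\uparrow T^*$. Since $b\in\tL^\infty(0,T^*;\B_p^0)$, the function $b(t)$ also converges in $\B_p^0$, to a limit of norm at most $c_0$. Proposition \ref{LWP} extends the solution beyond $T^*$, and by continuity $X\le c_1$ for a while longer. This contradicts the definition of $T^*$.

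Thus $T^*=\infty$, and \eqref{DX} and \eqref{apriori} give $D_\ep\le C_M\delta_\ep$. Since $\n{b(t)}_{\B_p^0}\le c_0$ for all $t$, local uniqueness applies at every time. The solution is therefore unique in each $E_p(T)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s5}

We drop the subscript $\ep$. The conservation form of the momentum equation is
\begin{equation}\label{cons}
\partial_tm+\div(\rho v\otimes v+\kappa\nabla\rho\otimes\nabla\rho)+\nabla\Big(\frac{P(\rho)}{\ep^2}-\kappa\rho\Delta\rho-\frac\kappa2|\nabla\rho|^2\Big)=\cL v,\qquad m=\rho v.
\end{equation}

\begin{proof}[Proof of (1)]
The construction uses the interaction of two high frequencies producing a lower one, as do the ill-posedness results \cite{CMZ15,IO}. For a vector field $m$, put
\[
\Sigma_n(m)=\sum_{j=0}^n4^{-j}\n{\Delta_j\curl m}_{L^\infty},\qquad \Sigma=\sup_n\Sigma_n .
\]
The seminorm $\Sigma$ is lower semicontinuous on $\mathscr S'$, and finite on $L^\infty$ and on $\B_\infty^{-1}$.

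Suppose that a solution exists in $E_p(T)$. Then $v,\kappa\nabla\rho\in L^2\B_p^0$ and $\rho-1\in L^\infty\B_p^0$. Taking the curl of \eqref{cons} and using the algebra property, we get $\partial_t\curl m\in L^1(0,T;\B_p^{-2})$. Hence $\Sigma(m(t)-m(0))<\infty$. Since $m(t)\in L^\infty$ for almost every $t$, it follows that $\Sigma(v_0+\ep a_0v_0)<\infty$, and so $\Sigma(a_0v_0)<\infty$. It is thus enough to find data with $\Sigma(a_0v_0)=\infty$, a property that survives multiplication by small constants.

Let $\mathcal A$ and $\mathcal V$ be the Banach spaces of densities and velocities in the statement, including the Fourier--Besov conditions if $p>4$. The product is continuous from $\B_4^0\times\B_4^{-1}$ to $\B_4^{-1}+L^2$, since the paraproducts lie in the first space and the remainder in the second. If $\Sigma(av)$ were finite for all $(a,v)\in\mathcal A\times\mathcal V$, the uniform boundedness principle for bilinear maps would give
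\[
\Sigma_n(av)\le C\n a_{\mathcal A}\n v_{\mathcal V}\qquad\text{for all }n.
\]
Take real Schwartz functions $\psi_1,\psi_2$ with compact spectra, and let
\[
a=N^{-1/2}\cos(Nx_1)\psi_1,\qquad v=N^{1/2}\cos(Nx_1)\psi_2\,e_2 .
\]
For large $N$ we have $\n a_{\mathcal A}\le C\n{\psi_1}_{L^4}+o(1)$ and $\n v_{\mathcal V}\le C\n{\psi_2}_{L^4}+o(1)$. Indeed, the Fourier--Besov norms are $O(N^{2/p-1/2})$. Also $\Sigma_n(av)=\frac12\Sigma_n(\psi_1\psi_2e_2)$ for large $N$. We conclude that
\[
\Sigma_n(\psi_1\psi_2e_2)\le C\n{\psi_1}_{L^4}\n{\psi_2}_{L^4}.
\]
By density this holds for all $\psi_1,\psi_2\in L^4$. Thus $\Sigma(\zeta e_2)<\infty$ for every real $\zeta\in L^2$. However,
\[
\widehat\zeta(\xi)=\frac{-i\xi_1}{|\xi|^2\log|\xi|}\,1_{\{|\xi|>2\}}
\]
defines a real $\zeta\in L^2$ with $4^{-j}\Delta_j\partial_1\zeta(0)\ge c/j$ for $j\ge2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
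The Fourier transform of $a_0$ is a measure on the unit circle, so $\Delta_0a_0=a_0$ and all other blocks vanish. Also $|a_0|+|\nabla a_0|\le C\langle x\rangle^{-1/2}$. Hence $a_0\in\B_p^s$ for $p>4$. Put $U=(a,\sqrt\kappa\,\ep\nabla a,v)$, and suppose that along a subsequence
\[
\n{\rho-1}_{L^\infty(0,T;L^\infty)}+\n U_{L^2(0,T;L^\infty)}\to0 .
\]
Constants may now depend on $T$ and $\eta$.

\emph{Step 1: local energy.} Let $\chi=e^{-\langle\ep x\rangle}$, so that $|\nabla\chi|\le\ep\chi$ and $|\nabla^2\chi|\le C\ep^2\chi$. Define $H$ by $H''(\rho)=P'(\rho)/\rho$ and $H(1)=H'(1)=0$. For small $\ep$,
\[
\mathcal E=\int\Big(\frac12\rho|v|^2+\frac{H(\rho)}{\ep^2}+\frac\kappa2|\nabla\rho|^2\Big)\chi\,dx
\]
is comparable to $\int|U|^2\chi\,dx$, and $\mathcal E(0)\le C/\ep$. Testing the momentum equation with $v\chi$ gives
\begin{align*}
\frac{d\mathcal E}{dt}-\int\cL v\cdot v\,\chi={}&\int\Big(\frac{|v|^2}2+\frac{H'(\rho)}{\ep^2}\Big)\rho v\cdot\nabla\chi\\
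&+\kappa\int\Big(\div(\rho v)\nabla\rho\cdot\nabla\chi+\nabla\rho\cdot\nabla(\rho v\cdot\nabla\chi)\Big).
\end{align*}
Integration by parts shows that
\[
-\int\cL v\cdot v\,\chi\ge\min\{\mu,1\}\int|\nabla v|^2\chi-C\ep\int|v||\nabla v|\chi .
\]
Since $|H'(\rho)|\le C\ep|a|$, Young's inequality yields $\mathcal E'\le C(1+\n v_{L^\infty})\mathcal E$. Therefore
\begin{equation}\label{locen}
\sup_{t\le T}\n{U(t)}_{L^2(|x|\le2T/\ep)}\le C\ep^{-1/2}.
\end{equation}

\emph{Step 2: Duhamel's formula.} Eliminating $m$ from \eqref{cons} gives
\begin{align*}
&\ep\big(\partial_t^2-\Delta\partial_t-\ep^{-2}\Delta+\kappa\Delta^2\big)a=\div\div(\rho v\otimes v+\kappa\nabla\rho\otimes\nabla\rho)+\Delta\div(\ep av)\\
&\qquad\qquad+\Delta\Big(\frac{P(\rho)-P(1)-\ep a}{\ep^2}+\frac\kappa2|\nabla\rho|^2\Big)-\frac\kappa2\Delta^2(\ep a)^2,
\end{align*}
with $\partial_ta(0)=0$. The right side is a finite sum of fixed differential operators applied to functions $Q_n$ with $|Q_n|\le C|U|^2$.

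Let $\Omega(k)=k(1+(\kappa-\frac14)\ep^2k^2)^{1/2}$. The fundamental solution of the operator on the left, including the factor $\ep$, has symbol $e^{-k^2t/2}\sin(t\Omega/\ep)/\Omega$. Applying $\Delta_0$ and evaluating at $x=0$, we obtain
\begin{equation}\label{duh}
\Delta_0a(t,0)=\eta e^{-t/2}\cos\frac{t\Omega(1)}\ep+O(\ep)+\sum_{n,\pm}\int_0^t\big(K_{n,\pm}(t-s)*Q_n(s)\big)(0)\,ds .
\end{equation}
Each kernel $K=K_{n,\pm}$ has the form $\widehat K(t,\xi)=e^{\pm it|\xi|/\ep}\beta(t,\xi)$. The amplitude $\beta$ is supported in $\frac12\le|\xi|\le2$, and its derivatives are bounded uniformly in $\ep$ for $t\le T$.

\emph{Step 3: the integral terms vanish in the limit.} For $|x|\ge2T/\ep$ the phase is nonstationary, so $|K(t,x)|\le C|x|^{-3}$. Thus $\n{K(t)}_{L^1(|x|\ge2T/\ep)}\le C\ep$. For $Q\in L^2$, polar coordinates give
\[
(K(t)*Q)(0)=\int_{1/2}^2e^{\pm itk/\ep}\psi(t,k)\,dk,\qquad \n{(\psi,\partial_t\psi)(t)}_{L^2_k}\le C\n Q_{L^2}.
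\]
Write $\psi(t)=\psi(0)+\int_0^t\partial_s\psi\,ds$ and use Plancherel's theorem in one variable. This gives
\[
\n{(K(\cdot)*Q)(0)}_{L^2(0,T)}\le C\ep^{1/2}\n Q_{L^2}.
\]
Now split $Q_n$ at $|x|=2T/\ep$. By Minkowski's inequality and \eqref{locen}, the sum in \eqref{duh} has $L^2(0,T)$ norm at most
\[
C\n U_{L^1(0,T;L^\infty)}+C\ep\n U^2_{L^2(0,T;L^\infty)}\to0 .
\]
The left side of \eqref{duh} also tends to $0$ in $L^2(0,T)$. But the squared norm of the first term on the right tends to $\frac{\eta^2}2(1-e^{-T})>0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}\label{s6}

Write $\n\cdot_s$ for the norm of $\FB_p^s$. For $2\le p\le\infty$ we have (see \cite[Section 2]{FL})
\begin{equation}\label{alg}
\n{fg}_0\le C\n f_0\n g_0,\qquad \n{fg}_1\le C\big(\n f_0\n g_1+\n f_1\n g_0\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $b=\ep a$ and $U=(a,\ep\nabla a,m)$, so that $\n b_s\le C\n U_{s-1}$. Let $\Pi(b)=(P(1+b)-P(1)-b)/b^2$. By \eqref{cons}, the system is
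\begin{equation}\label{mom}
\partial_ta+\ep^{-1}\div m=0,\qquad \partial_tm-\cL m+\ep^{-1}\nabla a-\kappa\ep\nabla\Delta a=\div\cS[U],
\end{equation}
where $\cS[U]=-m\otimes m-\Pi(0)a^2I+\cS_1[U]$ and
\begin{align*}
\cS_1[U]={}&\cJ(b)m\otimes m-(\Pi(b)-\Pi(0))a^2I-\mu\nabla(\cJ(b)m)-(\mu+\lambda)\div(\cJ(b)m)I\\
&+\kappa\big(b\Delta b+\tfrac12|\nabla b|^2\big)I-\kappa\nabla b\otimes\nabla b .
\end{align*}
By Lemma \ref{semi}(3), scaling and the heat estimate, the linear system with a force $\div\cS$ satisfies
\begin{equation}\label{Flin}
\n U_{\widehat Y_p(I)}\le C_3\big(\n{U(\inf I)}_{-1}+\n\cS_{L^1(I;\FB_p^0)}\big)
\end{equation}
uniformly in $\ep$. If $\n b_0$ is small, we may expand $\cJ$ and $\Pi$ in power series and apply \eqref{alg}. This gives
\begin{equation}\label{S1}
\n{\cS_1[U]}_0\le C\n b_0\big(\n U_0^2+\n U_1\big)+C\n b_1\n U_0 .
\end{equation}
In the same way, for two states $U^1,U^2$ with difference $V$,
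\begin{equation}\label{Lip}
\n{\cS[U^1]-\cS[U^2]}_0\le C\big(\Lambda_0\n V_0+(\Lambda_0^2+\Lambda_1)\n V_{-1}+\Lambda\n V_1\big),
\end{equation}
where $\Lambda_s=\max_i\n{U^i}_s$, and $\Lambda=\max_i\n{b^i}_0$ is small.

\emph{Step 1: an approximate solution.} Let $Z=(\tilde a,\tilde m)$ solve the linear system with data $(a_0,\QQ m_0)$ and force $-\QQ\div(w\otimes w)\in L^1\FB_p^{-1}$. Then $\widetilde U=(\tilde a,\ep\nabla\tilde a,w+\tilde m)$ solves it with data $(a_0,m_0)$ and force $-\div(w\otimes w)$. It is bounded in $\widehat Y_p$ uniformly in $\ep$. We claim that
\begin{equation}\label{approx}
\n{\ep\nabla\tilde a}_{\widehat Y_p}+\n Z_{\tL^r\B_q^{-1+2/r}}+\n{Z\otimes(Z,w)}_{L^1\FB_p^0}\to0 .
\end{equation}
Call a function \emph{simple} if its Fourier transform is bounded and compactly supported in $\R^2\setminus\{0\}$. Such functions are dense, because $p'<\infty$.

The linear flow and the bilinear expression in \eqref{approx} satisfy bounds uniform in $\ep$, by Lemma \ref{semi}(3) and \eqref{alg}. It therefore suffices to prove the claim for simple data, with the force and the factor $w$ replaced by step functions of time with simple values and bounded time support. The approximations are taken in $L^1\FB_p^{-1}$ and $L^2\FB_p^0$, respectively, and the velocity datum and force are kept curl free.

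In this case $Z$ has its spectrum in a fixed annulus and is bounded in $\widehat Y_2$, so the first term is $O(\ep)$. The second term tends to $0$ by Lemma \ref{semi}(1) with $p=2$, the scaling \eqref{scale}, and the embeddings in $q$. In particular $Z\to0$ in $L^2L^\infty$. The products have bounded spectrum, so the third term is at most
\[
C\n{Z\otimes(Z,w)}_{L^1L^2}\le C\n Z_{L^2L^\infty}\n{(Z,w)}_{L^2L^2}\to0 .
\]
This proves \eqref{approx}. Together with \eqref{S1}, it shows that
\[
\tau_\ep:=\n{\cS[\widetilde U]+w\otimes w}_{L^1\FB_p^0}\to0 .
\]

\emph{Step 2: correction.} We seek $U=\widetilde U+V$. Then $V$ solves the linear system with data $(0,0,m_{0,\ep}-m_0)$ and tensor
\[
\big(\cS[\widetilde U+V]-\cS[\widetilde U]\big)+\big(\cS[\widetilde U]+w\otimes w\big).
\]
Fix a small $c_2>0$. Divide $[0,\infty)$ into intervals $I$ on which the norm of $\widetilde U$ in $L^2\FB_p^0\cap L^1\FB_p^1$ is at most $c_2$. Their number can be bounded independently of $\ep$. For small $\ep$ we also have $\n{\ep\tilde a}_{L^\infty\FB_p^0}\le c_2$.

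By \eqref{Flin} and \eqref{Lip}, the Duhamel map on $I$ is $\frac12$-Lipschitz on the ball of radius $c_2$ in $\widehat Y_p(I)$. It therefore has a fixed point, continuous in time, with
\[
\n V_{\widehat Y_p(I)}\le2C_3\big(\n{V(\inf I)}_{-1}+\tau_\ep\big),
\]
provided that the right side is at most $c_2$. For small $\ep$ we can pass through all the intervals, and we obtain
\[
\n V_{\widehat Y_p}\le C'\big(\n{m_{0,\ep}-m_0}_{-1}+\tau_\ep\big)\to0,
\]
with $C'$ independent of $\ep$. The convergence now follows from \eqref{approx}, since $\PP m-w$ is the solenoidal part of the momentum component of $V$.

The norm $\n{b(t)}_0$ is small for all $t$, so the density is positive. By continuity, any other solution also has small $\n b_0$ just after a time at which the two agree. Then \eqref{Flin} and \eqref{Lip} on short intervals give uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
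We need the estimate
\begin{equation}\label{endpoint}
\n{fg}_{-1}\le C\n f_0\n g_{-1}\qquad(2\le p\le4).
\end{equation}
For $p<4$ this is standard, also with $\tL^\infty$ norms; see \cite[Section 2]{FL}. For $p=4$, only the remainder $R(f,g)$ needs a different argument. O'Neil's inequality $L^{4/3}*L^{4/3}\subset L^{2,1}$ \cite{ON} gives
\[
\n{\widehat{R(f,g)}}_{L^{2,1}}\le C\sum_{|j-k|\le2}\n{\widehat{\Delta_jf}}_{L^{4/3}}\n{\widehat{\Delta_kg}}_{L^{4/3}}\le C\n f_0\n g_{-1}.
\]
For a measurable set $E$ we have $\sum_j2^{-j/2}\min\{|E|,4^j\}^{3/4}\le C|E|^{1/2}$. By the layer cake formula, this implies $\n\zeta_{\FB_4^{-1}}\le C\n{\widehat\zeta}_{L^{2,1}}$, and \eqref{endpoint} follows.

Consequently $m_{0,\ep}=v_0+\ep a_0v_0\to v_0$ in $\FB_p^{-1}$, and Theorem \ref{thm3} applies. By \eqref{alg} and \eqref{endpoint}, the difference $v-m=-\cJ(b)m$ is continuous with values in $\FB_p^{-1}$. It tends to $0$ in $L^\infty\FB_p^{-1}\cap L^1\FB_p^1$, and in $\widehat Y_p$ if $p<4$. The same estimates show that $m=(1+b)v$ belongs to the solution class whenever $v$ does, and the uniqueness argument above applies.
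\end{proof}

\appendix

\section{Proof of Proposition \ref{NSprop}}

We use the splitting method of Gallagher and Planchon \cite{GP}, as in \cite[Appendix A]{FL}. Let $\mathcal X^s$ stand for $\B_p^s$ in case (1) and for $\FB_p^s$ in case (2). Since $\mathcal X^0$ is an algebra, a contraction in $L^2(0,T;\mathcal X^0)$ gives a unique maximal solution. It is global for small data, and it continues as long as its norm in $\tL^\infty\mathcal X^{-1}\cap L^1\mathcal X^1$ stays bounded.

In case (1), Bony's decomposition gives
\[
\n{\Delta_j(w\otimes w)}_{L^p}\le C\n w_{\mathcal X^{-1/2}}\sum_{k\ge j-5}2^{k/2}\n{\Delta_kw}_{L^p}.
\]
Summing in $j$ and interpolating, we find
\[
\n{w\otimes w}_{\mathcal X^0}\le C\n w_{\mathcal X^{-1/2}}\n w_{\mathcal X^{1/2}}\le C\n w_{\mathcal X^{-1/2}}\n w_{\mathcal X^{-1}}^{1/4}\n w_{\mathcal X^1}^{3/4}.
\]
This remains true if the weight $\omega_j$ is inserted in every norm except that of $\mathcal X^{-1/2}$, because $\omega_j\le C\omega_k$ for $j\le k+5$. The unweighted inequality also holds in case (2). For $p<\infty$ the proof is the same, and for $p=\infty$ it follows from $2\le|\xi/\eta|^{1/2}+|\eta/\xi|^{1/2}$, where $|\xi/\eta|$ means $|\xi|/|\eta|$.

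The heat estimate and the inequalities of Young and Gronwall now give
\[
\n w_{\tL^\infty\mathcal X^{-1}\cap L^1\mathcal X^1}+\n{w\cdot\nabla w}_{L^1\mathcal X^{-1}}\le C\n{w_0}_{\mathcal X^{-1}}\exp\big(C\n w^4_{L^4\mathcal X^{-1/2}}\big).
\]
In case (1), the same holds with the weight $\omega_j$ on the left and on $w_0$. It remains to bound $w$ in $L^4\mathcal X^{-1/2}$. We write $w=w'+w''$ and use
\[
\n{w'}_{\mathcal X^{-1/2}}\le C\n{w'}_{\dot B^{1/2}_{2,1}}\le C\n{w'}_{L^2}^{1/2}\n{\nabla w'}_{L^2}^{1/2}.
\]

In case (1), take $w''=e^{\mu t\Delta}w_0$. Its norms in $L^2L^\infty$ and in $L^4\B_p^{-1/2}\subset L^4L^4$ are at most $CM$. On compact subintervals of the existence interval, $w\otimes w\in L^2L^2$. Hence $w'$ is in the energy class, with $w'(0)=0$ and
\[
\frac d{dt}\n{w'}_{L^2}^2+\mu\n{\nabla w'}_{L^2}^2\le C\n{w''}_{L^\infty}^2\n{w'}_{L^2}^2+C\n{w''}_{L^4}^4 .
\]
Gronwall's inequality gives a bound that depends only on $M$.

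In case (2), split $w_0=w_0'+w_0''$ into solenoidal fields, with $w_0'\in L^2\cap\mathcal X^{-1}$ and $w_0''$ small in $\mathcal X^{-1}$. Let $w''$ be the global solution of \eqref{NS} with data $w_0''$. Then
\[
\partial_tw'-\mu\Delta w'+\PP(w\cdot\nabla w'+w'\cdot\nabla w'')=0 .
\]
This equation is linear in $w'$, with solenoidal coefficients that lie locally in $L^2\mathcal X^0\subset L^2L^\infty$. On short intervals, its Picard iteration converges both in $L^2\mathcal X^0$ and in $L^\infty L^2\cap L^2\dot H^1$. So $w'$ is in the energy class. It satisfies the above energy inequality without the last term, which gives the required bound.\qed

\section{Proof of Proposition \ref{LWP}}

For $\kappa=0$ we use \cite[Theorem 2]{Dan14}. In dimension two, it states that if $1<p<4$, $b_0\in\B_p^0$, $\inf(1+b_0)>0$ and $u_0\in\B_p^{-1}$, then there is a unique local solution with density bounded away from zero and
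\[
b\in C([0,T];\B_p^0),\qquad u\in C([0,T];\B_p^{-1}),\qquad \partial_tu,\nabla^2u\in L^1(0,T;\B_p^{-1}).
\]

For $\kappa>0$ we argue in the spirit of \cite{DD}, and treat the whole pressure term as a force. The acoustic part of the remaining linear system has the matrix $k^2B(\kappa)$, with $B$ as in \eqref{Bmat}. So the estimate of Lemma \ref{semi}(2) holds for every $j$. Thus $(\nabla b,u)$ is bounded in $Y_p$ by its initial norm in $\B_p^{-1}$ and by the norm of the forces in $L^1(\B_p^0\times\B_p^{-1})$. Put
\[
\n{(b,u)}_T=\n b_{L^\infty(0,T;\B_p^0)}+\n{(\nabla b,u)}_{L^2(0,T;\B_p^0)\cap L^1(0,T;\B_p^1)} .
\]
We apply the algebra property, \eqref{P2} and the Lipschitz bound for compositions. They show that the map
\[
(b,u)\mapsto\big(\div(bu),\ u\cdot\nabla u+\cJ(b)\cL u+(1+\cK(b))\nabla b\big)\in L^1(0,T;\B_p^0\times\B_p^{-1})
\]
is Lipschitz with constant $C(R+T)$ on the ball $\n{(b,u)}_T\le R$, for small $R$. The free solution has norm at most $Cc_0+o(1)$ as $T\downarrow0$. For small $R$, $c_0$ and $T$, the contraction principle therefore gives a solution. Any solution in $E_p(T)$ lies in this ball for short times, which gives local uniqueness.

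In both cases, the equations give $\partial_t(b,u)\in L^1(0,T;\B_p^{-1})$. Hence $b$ and $u$ belong to $C([0,T];\B_p^{-1})\cap\tL^\infty(0,T;\B_p^{-1})$. Finally, $b\in\tL^\infty(0,T;\B_p^0)$. For $\kappa>0$ this holds because $\partial_tb\in L^1\B_p^0$. For $\kappa=0$ it follows from \eqref{P4} and the analogue of \eqref{transport} for $\partial_tb+u\cdot\nabla b=-(1+b)\div u$.\qed

\end{document}
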